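# Microscopic Bound on the Berezinskii–Kosterlitz–Thouless Jump in Two-Dimensional Dipolar Gases and Stripes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-dimensional bosons with tilted dipoles can form an anisotropic gas or stripes. Simulations have assigned a Berezinskii–Kosterlitz–Thouless (BKT) temperature to both phases by assuming the isotropic universal jump. We prove a jump inequality from the many-body Hamiltonian, at any density and any tilt below collapse. If the system obeys London's law with superfluid fractions $f_x$ and $f_y$, then $k_BT\le\Gamma\,(\pi\hbar^2n/2m)\sqrt{f_xf_y}$, where $\Gamma$ depends only on $\nu=\sqrt{(1-f_x)(1-f_y)}$. The equilibrium response alone gives $\Gamma=(4-3\nu)/(4-4\nu)$. If persistent currents follow the same law, we obtain the Nelson–Kosterlitz constant $\Gamma=1$ for $\nu\le1/2$. The proof uses no phase-only model and no assumption on the stripe order. It limits the anisotropy that a superfluid can have at a given temperature, and the fractions reported at the stripe transition violate the inequality.

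## I. Introduction

Dipolar gases are the main setting in which density order and superfluidity are observed together. Coherent droplet arrays came first [1], and striped supersolids have now been reported in planar traps [2]. In two dimensions, superfluidity is expected to disappear through vortex unbinding [3], with a universal jump of the superfluid density [4].

For strictly two-dimensional tilted dipoles, stripes appear at high density [5], and their superfluidity is disputed. Bombín, Mazzanti and Boronat [6] concluded from path integral Monte Carlo data that both the gas and the stripes follow BKT scaling. They located the transition with the isotropic jump relation, although the superfluid fraction across the stripes was below 5% there. Cinti and Boninsegni [7,8] found no transverse response and described the stripes as nearly independent chains.

Both sides rely on the jump relation. Renormalization of a classical phase model predicts that, with anisotropy, it contains the geometric mean $\sqrt{f_xf_y}$ [4,9]. General upper bounds on the critical temperature take the relation as an input [10]. Rigorous work has treated classical lattice models [11,12], including the critical exponent $1/4$ of the XY model, and has bounded the critical temperature of dilute Bose gases [13]. To our knowledge, no bound on the jump has been derived from the Hamiltonian of a continuum quantum fluid. For stripes the reduction to a phase model is not obvious, since they have their own soft mode and dislocations.

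In this paper we derive such a bound. The guiding idea is the energy–entropy balance of Kosterlitz and Thouless [3], but in a quantum fluid neither term is given in advance. Imprinting a vortex also moves the normal component, so the cost involves the total density. Moreover, vortex states with different centers are not orthogonal, so they cannot simply be counted. We reduce the cost by preparing a counterflow. We obtain the entropy by showing that current measurements locate the vortex on almost every length scale.

## II. Method

We use the dipolar units of Ref. [6], with $\hbar$, $k_B$, the mass and the dipolar length equal to one. The grand-canonical Hamiltonian is

$$
H=\sum_j\Big(\frac{\mathbf p_j^2}{2}-\mu\Big)+\sum_{i<j}v(\mathbf r_i-\mathbf r_j),\qquad
v(\mathbf r)=\frac{1-3\sin^2\!\alpha\,\cos^2\!\varphi}{r^3}. \tag{1}
$$

The tilt satisfies $3\sin^2\alpha<1$, so $v$ is comparable to $r^{-3}$. The bosons occupy the box $(-L,L)^2$ with hard walls, and $\rho$ is their Gibbs state at $T=1/\beta$. Constants $C$ are independent of $L$.

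We define superfluidity through the response to rotation [14], represented by a vector potential. Choose $\mathbf X$ with $|\mathbf X|\le L/8$, exclude the particles from the unit disc around it, and call the remaining region $\Omega$. Let $H_{\mathbf X}[\mathbf A,u]$ be the Hamiltonian on $\Omega$ with $\mathbf p^2/2$ replaced by $(\mathbf p-\mathbf A)^2/2+u$. Set

$$
F[\mathbf A,u]=-\ln\frac{\operatorname{Tr}e^{-\beta H_{\mathbf X}[\mathbf A,u]-\Pi}}{\operatorname{Tr}e^{-\beta H}}, \tag{2}
$$

where the operator $\Pi$, zero in equilibrium, is specified below.

We call the fields *slow* if, for all $k\ge0$,

$$
|\partial^k\mathbf A|\le C_k|\mathbf r-\mathbf X|^{-1-k},\qquad |\partial^ku|\le C_k|\mathbf r-\mathbf X|^{-2-k}.
$$

Given $f_x,f_y\in(0,1]$, let $2\pi\Phi(s)$ be the circulation of $\mathbf A$ along the ellipse in $\Omega$ with center $\mathbf X$ and semiaxes $s\sqrt{f_x}$, $s\sqrt{f_y}$. We say that $\mathbf A$ has *mean flux at most* $\Phi_0$ if, for all $s_1<s_2$,

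$$
\Big|\int_{s_1}^{s_2}\Phi(s)\frac{ds}{s}\Big|\le\Phi_0\ln\frac{s_2}{s_1}+C. \tag{3}
$$

Write $K_0=\beta n$, $K=\operatorname{diag}(K_x,K_y)=K_0\operatorname{diag}(f_x,f_y)$ and $\bar K=\sqrt{K_xK_y}$. The London energy, minimized over single-valued phases, is

$$
\mathcal L[\mathbf A]=\min_\vartheta\frac12\int_\Omega(\mathbf A-\nabla\vartheta)\cdot K(\mathbf A-\nabla\vartheta).
$$

**Definition.** The system is a superfluid of density $n$ and fractions $f_x,f_y$, up to flux $\Phi_c$, if

$$
F[\mathbf A,u]=\mathcal L[\mathbf A]+K_0\int_\Omega u+o(\ln L) \tag{4}
$$

for slow fields of mean flux at most $\Phi_0$, for every $\Phi_0<\Phi_c$. The error must be uniform in $\mathbf X$ and in the fields once $\Phi_0$, $C$ and the $C_k$ are fixed.

We consider two cases.

- **(E) Equilibrium.** Here $\Pi=0$ and $\Phi_c=1/2$. Gauge invariance allows no larger value, because flux through the hole matters only modulo one.
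- **(P) Persistent currents.** Here $\Phi_c=1$, and a barrier $\Pi$ keeps the circulation from relaxing. It may be any operator with $0\le\Pi\le C\ln L$ that is independent of $\mathbf A$ and $u$. It must act only on particles whose distance from $\mathbf X$ lies in a given set of $o(\ln L)$ dyadic intervals.

Equation (4) is London's law to leading logarithmic accuracy. It concerns all large scales at once, so it asks more than a nonzero winding number in a finite box. It is the behavior expected of a BKT phase. We do not prove that the model has such a phase; we constrain the fractions that any such phase can have.

Completing the square gives, for every smooth divergence-free $\mathbf j$ with compact support in $\Omega$,

$$
\mathcal L[\mathbf A]\ge\int\Big(\mathbf j\cdot\mathbf A-\frac12\,\mathbf j\cdot K^{-1}\mathbf j\Big). \tag{5}
$$

We also need scale-invariant flows. Let $g=\sum_lg_le^{il\varphi}$ be a smooth real function of period $\pi$, with angular average $\langle g\rangle$. Define

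$$
\psi_g=-\langle g\rangle\ln r+\Psi_g(\varphi),\qquad
\Psi_g=\sum_{l\ne0}\frac{i^{|l|}g_l}{|l|}e^{il\varphi},\qquad
\mathbf w_g=(\partial_y\psi_g,-\partial_x\psi_g).
$$

The field $\mathbf w_g$ is divergence-free and homogeneous of degree $-1$, and $\mathbf w_1=\nabla\varphi$ is the ordinary vortex. The curl of $\mathbf w_g$ has Fourier transform $2\pi g(\hat{\mathbf q})$, because the Bessel functions satisfy $\int_0^\infty J_l(s)\,ds/s=1/l$. Introduce

$$
\kappa(\hat{\mathbf q})=\Big(\frac{\hat q_x^2}{K_y}+\frac{\hat q_y^2}{K_x}\Big)^{-1}\le K_0,\qquad\langle\kappa\rangle=\bar K .
$$

The fields $\mathbf w_g$ and $K^{-1}\mathbf w_{\kappa g}$ have the same curl, including at the origin. Hence

$$
\mathbf w_g=K^{-1}\mathbf w_{\kappa g}+\nabla\vartheta_g, \tag{6}
$$

where $\vartheta_g$ is a multiple of $\ln r$ plus a periodic function of $\varphi$.

On any circle around the origin, $\mathbf w_{g'}\cdot\nabla\vartheta_g$ integrates to zero. Parseval's identity then gives, on an annulus $r_1<r<r_2$,

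$$
\int\mathbf w_g\cdot\mathbf w_{g'}=2\pi\langle gg'\rangle\ln\frac{r_2}{r_1},\qquad
\int\mathbf w_{\kappa g}\cdot K^{-1}\mathbf w_{\kappa g}=2\pi\langle\kappa g^2\rangle\ln\frac{r_2}{r_1}. \tag{7}
$$

Rescaling the axes to make $K$ isotropic in Eq. (6) shows that $\mathbf w_g$ has the constant flux $\Phi_g=\langle\kappa g\rangle/\bar K$.

To *truncate* $\mathbf w_g$ to the annulus, replace $\psi_g$ by $-\langle g\rangle\int^r\chi\,dr'/r'+\chi\Psi_g$. Here $\chi(r)$ is a smooth cutoff supported in $(r_1,r_2)$ and equal to one on $[2r_1,r_2/2]$. The result is divergence-free and supported in the annulus, and Eq. (7) changes by $O(1)$. Using $\vartheta_g$ for an upper bound and a truncated $\mathbf w_{\kappa g}$ in Eq. (5), we find

$$
\mathcal L[\mathbf w_g(\mathbf r-\mathbf X)]=\pi\langle\kappa g^2\rangle\ln L+O(1). \tag{8}
$$

## III. Results

### A. Superfluid fraction

**Theorem.** *Let the system (1) be a superfluid with fractions $f_x,f_y$, and set $\nu=\sqrt{(1-f_x)(1-f_y)}$. Then*

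$$
T\le\frac\pi2\,n\sqrt{f_xf_y}\;\Gamma, \tag{9}
$$

*where, in cases (E) and (P) respectively,*

$$
\Gamma_E=\frac{4-3\nu}{4-4\nu},\qquad
\Gamma_P=\begin{cases}1,&\nu\le1/2,\\[2pt] [4\nu(1-\nu)]^{-1},&\nu>1/2.\end{cases} \tag{10}
$$

The proof occupies the next four parts. We write $S$ for the von Neumann entropy and $D(\cdot\|\cdot)$ for the relative entropy, and we use their standard properties [15].

#### 1. Free energy of a vortex

Fix a profile $\omega$ with $|\Phi_\omega-1|<\Phi_c$. Set $\mathbf A=\mathbf w_{\omega-1}(\mathbf r-\mathbf X)$ and define

$$
\tau_{\mathbf X}\propto e^{-\beta H_{\mathbf X}[\mathbf A,0]-\Pi},\qquad
\sigma_{\mathbf X}=U\tau_{\mathbf X}U^\dagger,\qquad
U=e^{i\sum_j\arg(\mathbf r_j-\mathbf X)} .
$$

The wave functions vanish on the disc, so $\sigma_{\mathbf X}$ is a finite-energy state of the original system. It describes a vortex whose normal component moves with velocity $\mathbf w_\omega$.

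For divergence-free $\mathbf a$, let $O[\mathbf a,u]=\beta\sum_j[\mathbf a(\mathbf r_j)\cdot\mathbf p_j+u(\mathbf r_j)]$. Completing the square in the kinetic energy and applying Eq. (4) gives

$$
\begin{aligned}
\mathcal G[\mathbf a,u]&\equiv\ln\operatorname{Tr}e^{\ln\tau_{\mathbf X}+O[\mathbf a,u]}\\
&=\mathcal L[\mathbf A]-\mathcal L[\mathbf A+\mathbf a]+K_0\int\Big(\mathbf a\cdot\mathbf A+\frac{\mathbf a^2}2+u\Big)+o(\ln L).
\end{aligned} \tag{11}
$$

This holds for slow fields such that $\mathbf A+\mathbf a$ has mean flux below $\Phi_c$.

Since $U^\dagger\mathbf pU=\mathbf p+\mathbf w_1$ and $\Pi\ge0$, we have

$$
D(\sigma_{\mathbf X}\|\rho)\le F[\mathbf A,0]+\operatorname{Tr}\tau_{\mathbf X}O[\mathbf w_\omega,u_0],\qquad u_0=\tfrac12(\mathbf w_1^2-\mathbf A^2),
$$

with all flows centered at $\mathbf X$. By the Peierls–Bogoliubov inequality, the last term is at most $\mathcal G[s\mathbf w_\omega,su_0]/s$ for $s>0$. Note that $\mathbf w_\omega\cdot\mathbf A+u_0=\mathbf w_\omega^2/2$. For small $s$, Eqs. (7), (8) and (11) give

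$$
\frac{\mathcal G[s\mathbf w_\omega,su_0]}{s\ln L}=\pi\big\langle K_0\omega^2-2\kappa\omega(\omega-1)\big\rangle+O(s)+o(1).
$$

We add $F[\mathbf A,0]=(\pi\langle\kappa(\omega-1)^2\rangle+o(1))\ln L$ and let $s\to0$ after $L\to\infty$. Uniformly in $\mathbf X$,

$$
D(\sigma_{\mathbf X}\|\rho)\le(E+o(1))\ln L,\qquad E=\pi\big\langle\kappa+(K_0-\kappa)\omega^2\big\rangle. \tag{12}
$$

#### 2. Current fluctuations

Currents do not commute with the Hamiltonian, so Eq. (11) is not the generating function of their measured values. We now show that it still controls those values, on average over scales.

**Lemma 1.** *Consider the particles in any unit disc, in the state $\tau_{\mathbf X}$. Their mean number, kinetic energy and interaction energy with all other particles are at most $C\ln L$.*

*Proof.* Call the disc $B$, and let $2B$ be the concentric disc of radius two. Take smooth real $\eta,\zeta$ with $\eta^2+\zeta^2=1$, where $\zeta=1$ on $B$ and $\zeta=0$ outside $2B$. The isometry $\psi\mapsto\eta\psi\oplus\zeta\psi$ lifts to Fock space. It produces two marginal states $\tau_\eta$ and $\tau_\zeta$, whose reduced density matrices are those of $\tau_{\mathbf X}$ multiplied by $\eta$ or $\zeta$ in every argument [16].

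Their mean particle numbers add up to that of $\tau_{\mathbf X}$. Their kinetic energies, taken with $\mathbf p-\mathbf A$, add up to that of $\tau_{\mathbf X}$ plus at most $CN_{2B}$, where $N_{2B}$ is the mean number in $2B$. Since $v\ge0$, the interaction energy of $\tau_\eta$ is lower than that of $\tau_{\mathbf X}$ by at least $V_B$, the energy of the pairs with a member in $B$. Subadditivity gives $S(\tau_{\mathbf X})\le S(\tau_\eta)+S(\tau_\zeta)$.

The Gibbs principle with trial state $\tau_\eta$ therefore yields

$$
E_{\rm kin}(\tau_\zeta)+V_B-TS(\tau_\zeta)\le C(N_{2B}+\ln L),
$$

where $\ln L$ accounts for $\Pi$. Next, $E_{\rm kin}(\tau_\zeta)/2-TS(\tau_\zeta)\ge-C$. Indeed, an ideal Bose gas in $2B$ with hard walls and zero chemical potential has a finite partition function, which the diamagnetic inequality bounds uniformly in $\mathbf A$. Thus

$$
\tfrac12E_{\rm kin}(\tau_\zeta)+V_B\le C(N_{2B}+\ln L).
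$$

Let $N_*<\infty$ be the supremum of $N_B$ over unit discs. We have $N_B^2-N_B\le CV_B$ and $N_{2B}\le CN_*$. Hence $N_*^2\le C(N_*+\ln L)$, and all three bounds follow. ∎

**Lemma 2.** *Fix $b>1$, and let $k$ run over $M'$ integers, with $M'$ of order $\ln L$ and $\ell_k=b^k\ge\ln L$. Let $(\mathbf a_k,u_k)$ be slow with common constants and $\nabla\cdot\mathbf a_k=0$. Suppose their supports are compact in $\Omega$, lie at distances from $\mathbf X$ comparable to $\ell_k$, and are disjoint from each other and from the barrier. Suppose also that, uniformly over subsets $\mathcal S$ of indices,*

$$
\mathcal G\Big[\sum_{k\in\mathcal S}\mathbf a_k,\sum_{k\in\mathcal S}u_k\Big]\le|\mathcal S|\Lambda+o(\ln L).
$$

*Then, in the state $\tau_{\mathbf X}$ and for every fixed $\theta$, the observables $O_k=O[\mathbf a_k,u_k]$ satisfy*

$$
\frac1{M'}\sum_k\operatorname{Prob}(O_k\ge\theta)\le6e^{\Lambda-\theta}+o(1). \tag{13}
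$$

*Proof.* The $O_k$ commute with each other and with $\Pi$. Measure each with a Gaussian pointer of width $\delta$, with Kraus operators proportional to $e^{-(O_k-\xi_k)^2/4\delta^2}$. Averaged over outcomes, this conjugates $\tau_{\mathbf X}$ by $\exp(i\sum_ks_kO_k)$, where the $s_k$ are independent centered Gaussians.

We first bound the heating. The unitary $e^{isO_k}$ multiplies the wave function by a phase and transports the particles along the area-preserving flow of $\beta\mathbf a_k$. The Lipschitz constants of $\mathbf a_k$ and $(\mathbf a_k\cdot\nabla)\mathbf a_k$ are $O(\ell_k^{-2})$ and $O(\ell_k^{-4})$. A pair separation $\mathbf d$ therefore obeys $|\partial_s^j\mathbf d|\le C\ell_k^{-2j}|\mathbf d|$ for $j=1,2$, so that

$$
|\partial_s^2v(\mathbf d(s))|\le C\ell_k^{-4}e^{C|s|}\,|\mathbf d(0)|^{-3}.
$$

After a change of variables, the kinetic term of one particle becomes $\frac12|R_s(\mathbf p-\mathbf A)\psi+\mathbf q_s\psi|^2$, with $R_0=1$ and $\mathbf q_0=0$. The $j$th derivatives of the matrix $R_s$ and the vector $\mathbf q_s$ with respect to $s$ are $O(\ell_k^{-2j}e^{C|s|})$.

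Only terms with a particle in the support of $(\mathbf a_k,u_k)$ change, and terms linear in $s_k$ average to zero. Taylor's formula, applied to one $s_k$ at a time, and Lemma 1 bound the mean energy increase by

$$
C_\delta\sum_k\ell_k^{-4}\,\ell_k^2\ln L=o(1).
$$

Now retain only the set $\mathcal S=\{k:\xi_k\ge\theta\}$. Call its probability $p_{\mathcal S}$ and the conditional state $\tau_{\mathcal S}$, and let $\bar p$ be the mean of $|\mathcal S|/M'$. The Shannon entropy of $\mathcal S$ is at most $M'\bar p\ln(e/\bar p)$. A mixture of unitaries does not lower the entropy, and conditioning lowers it on average by at most that Shannon entropy. With the heating bound, this gives

$$
\sum_{\mathcal S}p_{\mathcal S}D(\tau_{\mathcal S}\|\tau_{\mathbf X})\le M'\bar p\ln(e/\bar p)+o(1).
$$

The Gibbs principle gives

$$
\operatorname{Tr}\tau_{\mathcal S}\sum_{k\in\mathcal S}O_k\le D(\tau_{\mathcal S}\|\tau_{\mathbf X})+|\mathcal S|\Lambda+o(\ln L).
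$$

The left side has mean at least $M'(\theta\bar p-\delta)$, because the mean absolute pointer error is below $\delta$. With $q=e^{1+\Lambda-\theta}$ we obtain

$$
\bar p-q\le\bar p\ln(\bar p/q)\le\delta+o(1).
$$

Finally, $\operatorname{Prob}(O_k\ge\theta)\le2\operatorname{Prob}(\xi_k\ge\theta)$. Letting $\delta\to0$ after $L\to\infty$ proves Eq. (13). ∎

#### 3. Entropy of a vortex

Fix a second profile $\lambda$, which will shape the detector, and define

$$
h=\kappa+(K_0-\kappa)\omega,\quad G=2\pi\langle\lambda h\rangle,\quad Q=\pi\langle(K_0-\kappa)\lambda^2\rangle,\quad E'=G-Q .
$$

We prove that

$$
E\ge\min(2,E'). \tag{14}
$$

Take large integers $c$ and $m$, and set $b=c^m$. Let $M$ be the largest integer with $b^M\le L/16$. Divide the central square of side $b^M$ into $b^2$ cells, and repeat down to unit cells. Let $\mathbf X$ be the center of a uniformly random unit cell, and $\mathbf Y_k$ the center of the cell of side $\ell_k=b^k$ that contains it.

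Let $\bar\sigma$ be the average of the $\sigma_{\mathbf X}$. The Holevo information [17] of this ensemble satisfies

$$
I=\mathbb E\,D(\sigma_{\mathbf X}\|\bar\sigma)=\mathbb E\,D(\sigma_{\mathbf X}\|\rho)-D(\bar\sigma\|\rho)\le(E+o(1))\ln L. \tag{15}
$$

By the chain rule, $I=\sum_{k=0}^{M-1}I_k$, where $I_k\ge0$ is the information about $\mathbf Y_k$ given $\mathbf Y_{k+1}$. We keep the levels for which $\ell_k\ge\ln L$ and the range of distances $[\ell_k,4b\ell_k]$ avoids the barrier. Only $o(M)$ levels are lost.

*The test.* Consider a candidate center $\mathbf y$ at level $k$. For $i=1,\dots,m-2$, truncate $\mathbf w_\lambda(\mathbf r-\mathbf y)$ to the annulus $\ell_kc^i<|\mathbf r-\mathbf y|<\ell_kc^{i+1}$. Let $P_i$ be the observable $O[\cdot,0]$ built from this field. The $P_i$ commute, since their supports are disjoint. Fix $\varepsilon>0$, and accept $\mathbf y$ if $P_i\ge(G-\varepsilon)\ln c$ for every $i$.

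To apply Lemma 2, fix $\mathbf X$ and one candidate at each level. Let $\mathbf a_k$ be $t$ times the sum of $i$ of that candidate's test fields. Set $u_k=\mathbf a_k\cdot\mathbf w_1(\mathbf r-\mathbf X)$, so that $O_k=U^\dagger O[\mathbf a_k,0]U$. In both uses below, the supports are disjoint and lie in $2\le|\mathbf r-\mathbf X|\le L/4$.

Build $\mathbf j_k$ like $\mathbf a_k$, with $\kappa\lambda$ in place of $\lambda$. Let $\mathbf j_A$ be $\mathbf w_{\kappa(\omega-1)}(\mathbf r-\mathbf X)$ truncated to radii $(1,L/2)$. We bound $\mathcal L[\mathbf A+\sum_{\mathcal S}\mathbf a_k]$ from below by using $\mathbf j=\mathbf j_A+\sum_{\mathcal S}\mathbf j_k$ in Eq. (5). The cross terms $\int\mathbf j_k\cdot(\mathbf A-K^{-1}\mathbf j_A)$ vanish by Eq. (6). On the supports, $K_0(\mathbf A+\mathbf w_1)-\mathbf j_A=\mathbf w_h$. Equations (7) and (11) therefore give

$$
\mathcal G\le\sum_{k\in\mathcal S}\Big[\int\mathbf a_k\cdot\mathbf w_h(\mathbf r-\mathbf X)+t^2i\,(Q\ln c+C)\Big]+o(\ln L), \tag{16}
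$$

provided the mean flux stays below $\Phi_c$. Here $C$ is independent of $c$ and $m$.

*The correct candidate.* Take $\mathbf y=\mathbf Y_k$, a single annulus with a fixed index, and $t=-s$. The added flux is at most $Cs$ on every ellipse. We can thus fix $s>0$, independently of $c$, so that the flux condition holds and $sQ\le\varepsilon/2$.

Since $|\mathbf X-\mathbf Y_k|\le\ell_k$, the integral in Eq. (16) equals $-sG\ln c+O(1)$. Lemma 2 with $\theta=-s(G-\varepsilon)\ln c$ bounds the failure probability in this annulus. Summing over annuli, the acceptance probability averaged over levels is

$$
p_{\rm true}\ge1-Cm\,c^{-s\varepsilon/2}-o(1). \tag{17}
$$

*A random candidate.* Write $\mathbf y=\mathbf Y_k+\ell_k\mathbf z$, where $\mathbf z\in\mathbb Z^2$ has components smaller than $b$ in modulus. Fix $\mathbf z$, and let $i$ be the largest positive integer with $c^{i+2}\le|\mathbf z|$, or zero if there is none. Then $i\le m-2$, and at most $Cc^{2i+6}$ vectors $\mathbf z$ share a given $i$.

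For $i\ge1$, use the first $i$ annuli and $t=1$. They lie within $\ell_k|\mathbf z|/c$ of $\mathbf y$, so

$$
\int\frac{|\mathbf a_k|}{|\mathbf r-\mathbf X|}\le\frac Cc .
$$

This makes the integral in Eq. (16) $O(1)$. It also shows that each level contributes at most $C/c$ to the left side of Eq. (3), so the flux condition holds for large $c$.

Acceptance implies $P_1+\dots+P_i\ge i(G-\varepsilon)\ln c$. By Lemma 2, this has level-averaged probability at most $C_mc^{-i(E'-\varepsilon)}+o(1)$. The same bound is trivial for $i=0$. Set $\gamma=\min(2,E'-\varepsilon)$. A candidate drawn uniformly from the $b^2$ subcells is then accepted with average probability

$$
p_{\rm rand}\le\frac{C_m}{b^2}\sum_{i=0}^{m-2}c^{2i+6-i\gamma}+o(1)\le C_m\,c^6b^{-\gamma}+o(1). \tag{18}
$$

All errors are uniform in $\mathbf X$, so Eqs. (17) and (18) also hold after averaging over $\mathbf X$.

Given $\mathbf Y_{k+1}$, the quantity $I_k$ is the relative entropy between two joint states of the candidate and the gas. In the first the candidate is $\mathbf Y_k$, and in the second it is redrawn independently. Our test is a binary measurement on these states. Monotonicity and joint convexity of the relative entropy give

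$$
I\ge(M-o(M))\Big[p_{\rm true}\ln\frac1{p_{\rm rand}}-\ln2\Big].
$$

Divide by $\ln L=M\ln b+O(1)$ and compare with Eq. (15). Taking $L\to\infty$ and then $c\to\infty$ gives $E\ge\gamma-6/m$. Letting $m\to\infty$ and $\varepsilon\to0$ proves Eq. (14).

#### 4. Optimal counterflow

By Eq. (14), $E\ge2$ whenever $E'>E$. From the definitions,

$$
E'-E=\pi\big\langle\kappa(2\lambda-1)-(K_0-\kappa)(\lambda-\omega)^2\big\rangle. \tag{19}
$$

Suppose first that $\nu>0$, and set $g=\kappa/(K_0-\kappa)$. Then

$$
K_0g=\Big[\frac{1-f_y}{K_y}\hat q_x^2+\frac{1-f_x}{K_x}\hat q_y^2\Big]^{-1}
$$

has angular average $\bar K/\nu$. Since $\kappa g=K_0g-\kappa$, we get $\langle\kappa g\rangle=\bar K(1-\nu)/\nu$. Choose

$$
\omega=\frac{x\nu}{1-\nu}\,g,\qquad\lambda=\omega+g,\qquad0<x<1 .
$$

For these profiles,

$$
\Phi_\omega=x,\qquad E=\pi\bar K\Big(1+\frac{\nu x^2}{1-\nu}\Big),\qquad E'-E=\pi\bar K\Big(2x-2+\frac1\nu\Big).
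$$

The conditions $|\Phi_\omega-1|<\Phi_c$ and $E'>E$ both hold when

$$
x>x_*=\max\Big(1-\Phi_c,\;1-\frac1{2\nu}\Big).
$$

Letting $x\downarrow x_*$, we conclude that

$$
\pi\bar K\Big(1+\frac{\nu x_*^2}{1-\nu}\Big)\ge2. \tag{20}
$$

In case (E), $x_*=1/2$. In case (P), $x_*=\max(0,1-1/(2\nu))$. These values give Eqs. (9) and (10).

If $\nu=0$, replace $K_0$ by $K_0+\delta$ in the choice of profiles, and use the value of $\nu$ that belongs to the fractions $K_x/(K_0+\delta)$ and $K_y/(K_0+\delta)$. By Eqs. (12) and (19), the formulas above become an upper bound on $E$ and a lower bound on $E'-E$. Letting $\delta\to0$ completes the proof. ∎

### B. The gas phase

The Cauchy–Schwarz inequality gives $\sqrt{f_xf_y}\le1-\nu$. Since $\Gamma_E=\frac34+\frac1{4(1-\nu)}$, case (E) implies

$$
T\le\frac\pi8\,n\Big(1+3\sqrt{f_xf_y}\Big)\le\frac\pi2\,n. \tag{21}
$$

The ceiling $\pi n/2$, previously deduced from the jump relation [10], thus holds without assuming that relation. The first inequality turns a known critical temperature into a minimum jump.

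At $n=0.01$, Ref. [6] reports $T_c/n=1.316$ and $1.263$ for $\alpha=0$ and $0.6$. Equation (21) then requires $\sqrt{f_xf_y}\ge0.78$ and $0.73$ just below $T_c$. At $n=25$, the values $1.282$ and $1.347$ require $0.75$ and $0.81$. These minima are within 10% of the Nelson–Kosterlitz predictions $0.838$, $0.804$, $0.816$ and $0.858$.

In case (P) this gap closes. If $\nu>1/2$, Eq. (9) gives $T\le\pi n/(8\nu)<\pi n/4$. Consequently

$$
T\ge\frac\pi4\,n\quad\Longrightarrow\quad n\sqrt{f_xf_y}\ge\frac{2T}\pi . \tag{22}
$$

Every gas-phase critical temperature in Ref. [6] lies in this range, up to $n=256$.

### C. The stripe phase

Inserting $1-\nu\ge f_x/2$ and $f_x\le1$ into case (E) gives

$$
\frac{f_y}{f_x}\ge\Big(\frac{8T}{5\pi n}\Big)^2. \tag{23}
$$

The ratio $T/n$ alone therefore limits the anisotropy. With stripes along $x$, the critical temperature must fall at least as fast as $n\sqrt{f_y/f_x}$ when they decouple. This holds whether or not the stripes fluctuate or contain dislocations.

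Reference [6] gives superfluid fractions $0.38(4)$ and $0.31(3)$ at its two stripe transitions, with a transverse value below $0.05$. We read these fractions as averages over the two directions and take $f_y=0.05$. A smaller $f_y$ at the same average lowers the right side of Eq. (9). Table I shows that the inequality fails at both densities, already in case (E).

| $n$ | Reported $T_c/n$ | $f_x$ | $f_y$ | Largest $T/n$, (E) | Largest $T/n$, (P) |
|---|---|---|---|---|---|
| 128 | 0.60(7) | 0.71 | 0.05 | 0.38 | 0.30 |
| 256 | 0.49(4) | 0.57 | 0.05 | 0.38 | 0.29 |
| 128 | 0.60(7) | 0.71 | 0.097 | 0.52 | 0.41 |
| 256 | 0.49(4) | 0.57 | 0.085 | 0.49 | 0.37 |

*Table I. Equation (9) evaluated for the stripe data of Ref. [6] at $\alpha=0.6$. The last two rows include the winding correction described in the text.*

This comparison is not itself a theorem, because the data come from finite boxes. In particular, winding numbers underestimate a weak stiffness [18]. In a square box with the usual discrete Gaussian weights $e^{-W_y^2/2K_y}$, a measured 5% corresponds to $f_y\approx0.097$ and $0.085$. With this correction, the reported temperatures still exceed the bound (P) at both densities. The weaker bound (E) lies about one error bar below the reported value at $n=128$ and is saturated at $n=256$. The table entries are not new estimates of $T_c$, since the fractions can grow on cooling.

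## IV. Conclusions

We have derived a lower bound on the superfluid density of two-dimensional tilted dipoles from their Hamiltonian. It applies to the gas and to the stripes at any coupling, and it contains the true superfluid tensor. In equilibrium the constant is explicit. With persistent currents and $\nu\le1/2$, it is the Nelson–Kosterlitz constant. The proof used only that $v$ is comparable to $r^{-3}$, with matching bounds on two derivatives.

The result is one-sided and takes London's law (4) as the meaning of superfluidity. It does not prove equality at $T_c$, and it does not decide whether the stripes become superfluid at a lower temperature. It does show that any such phase needs a transverse fraction at least as large as Eq. (23) requires, a condition that the isotropic jump criterion does not test.

## References

1. L. Tanzi et al., Phys. Rev. Lett. **122**, 130405 (2019); F. Böttcher et al., Phys. Rev. X **9**, 011051 (2019); L. Chomaz et al., Phys. Rev. X **9**, 021012 (2019).
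2. *Observation of a supersolid stripe state in two-dimensional dipolar gases*, arXiv:2512.13280; K. Chandrashekara et al., arXiv:2608.20327.
3. V. L. Berezinskii, Sov. Phys. JETP **32**, 493 (1971); J. M. Kosterlitz and D. J. Thouless, J. Phys. C **6**, 1181 (1973).
4. D. R. Nelson and J. M. Kosterlitz, Phys. Rev. Lett. **39**, 1201 (1977).
5. A. Macia, D. Hufnagl, F. Mazzanti, J. Boronat, and R. E. Zillich, Phys. Rev. Lett. **109**, 235307 (2012).
6. R. Bombín, F. Mazzanti, and J. Boronat, Phys. Rev. A **100**, 063614 (2019).
7. F. Cinti and M. Boninsegni, J. Low Temp. Phys. **196**, 413 (2019).
8. F. Cinti and M. Boninsegni, Phys. Rev. A **102**, 047301 (2020).
9. J.-S. You, H. Lee, S. Fang, M. A. Cazalilla, and D.-W. Wang, Phys. Rev. A **86**, 043612 (2012).
10. T. Hazra, N. Verma, and M. Randeria, Phys. Rev. X **9**, 031049 (2019).
11. J. Fröhlich and T. Spencer, Commun. Math. Phys. **81**, 527 (1981).
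12. OpenAI, *The critical correlation exponent of the planar XY model*, preprint (2026), github.com/openai/math.
13. R. Seiringer and D. Ueltschi, Phys. Rev. B **80**, 014502 (2009).
14. G. B. Hess and W. M. Fairbank, Phys. Rev. Lett. **19**, 216 (1967).
15. M. Ohya and D. Petz, *Quantum Entropy and Its Use* (Springer, 1993).
16. M. Lewin, J. Funct. Anal. **260**, 3535 (2011).
17. A. S. Holevo, Probl. Inf. Transm. **9**, 177 (1973).
18. N. V. Prokof'ev and B. V. Svistunov, Phys. Rev. B **61**, 11282 (2000).
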